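\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand\NN{\mathbb{N}}
\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Gg{\mathcal G}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\MCE{\operatorname{MCE}}
\newcommand\supp{\operatorname{supp}}
\newcommand\eps{\varepsilon}
\newcommand\arr[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Amenability and uniqueness for topological $k$-graphs]
{A direct proof of amenability and uniqueness for topological higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the theorem of Renault, Sims, Williams and Yeend that the
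boundary-path groupoid of a compactly aligned topological higher-rank graph is amenable. The
approximately invariant measures come from truncating a box in $\NN^k$ at the degree of a path, and
no permanence theorem for amenable groupoids is used. We then give short direct proofs of the
gauge-invariant uniqueness theorem, the Cuntz--Krieger uniqueness theorem and the simplicity
criterion for the associated $C^*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kumjian, Pask, Raeburn and Renault \cite{KPRR}, a standard way to study the
$C^*$-algebra of a graph has been to realise it as the $C^*$-algebra of a groupoid of paths. The
method depends on knowing that this groupoid is amenable. Amenability gives nuclearity, and it gives
the faithful conditional expectation from which uniqueness theorems are derived.

Yeend's topological higher-rank graphs \cite{Y} include both the $k$-graphs of Kumjian and Pask
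\cite{KP} and Katsura's second-countable topological graphs \cite{Kat}. Yeend built a boundary-path
groupoid $\Gg_\Lambda$ from each compactly aligned topological $k$-graph $\Lambda$, and showed that
it is amenable when $k=1$, when $\Lambda$ is discrete, and when $\Lambda$ is proper with no sources.
Renault, Sims, Williams and Yeend \cite{RSWY} proved amenability in general, and deduced uniqueness
theorems and a simplicity criterion for $C^*(\Lambda)=C^*(\Gg_\Lambda)$. Uniqueness theorems were
also obtained through product systems in \cite{CLSV,Yam}.

The two proofs of the general amenability theorem that we know of both start from the kernel of the
canonical cocycle $c:\Gg_\Lambda\to\ZZ^k$. In \cite{RSWY} the kernel is handled using the
Mackey--Glimm--Ramsay dichotomy, a direct limit of measurewise amenable groupoids, and the
equivalence of measurewise and topological amenability. The passage from the kernel to $\Gg_\Lambda$
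is a theorem of Spielberg \cite[Proposition~9.3]{Sp}, which uses coactions and the fact that
nuclearity implies amenability; see \cite[Section~1.2]{CN} for a recent account. Renault and Williams
\cite{RW} later found a proof within groupoid theory, which applies to a much larger class of
semigroup actions. It uses skew products, Borel equivalence of groupoids, and Renault's theorem that
Borel amenability implies topological amenability \cite{R15}.

Our proof bypasses the kernel. Given a path $x$, choose $n$ uniformly from a large box in $\NN^k$
and shift $x$ by $n\wedge d(x)$, that is, as far towards $n$ as the path allows. Since
\[
m+\big(n\wedge d(\sigma^m x)\big)=(m+n)\wedge d(x),
\]
replacing $x$ by $\sigma^m x$ only translates the box. So the resulting measures are almost
invariant. They need not be continuous in $x$, but they are pointwise limits of explicit continuous
families, and Mazur's lemma finishes the proof. The argument is in Section~\ref{sec:amenable} and can
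be read straight after the definitions.

The two devices involved have well-known antecedents. Averaging along a ray is the classical proof
that a free group acts amenably on its boundary (see \cite[Chapter~5]{BO}), and systems generated by
a single partially defined map are among the applications in \cite{R15}. Using convexity to pass from
weak to norm approximation is due to Day \cite{Day}; for groupoids it underlies
\cite[Theorem~3.3.7]{ADR} and \cite[Theorem~2.14]{R15}. What we add is the truncated box, which
treats finite, infinite and partly infinite paths together, and its continuous approximation, which
reduces the convexity step to a few lines.

We also prove the uniqueness theorems and the simplicity criterion of \cite{RSWY} in full. They rest
on one lemma about cylinder sets and one standard compression argument. We do not need the result on
invariant sets from \cite{CLSV}, or the ideal-structure theorems of \cite{R80,BCFS}, which are quoted
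in \cite{RSWY}. We do not revisit the results of \cite{RSWY} on pure infiniteness or on
reformulations of aperiodicity.

\section{Background}\label{sec:background}

This section fixes notation and states the results that we quote. They are Yeend's construction of
the groupoid and the basic facts about $C^*$-algebras of \'etale groupoids.

We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum in $(\NN\cup\{\infty\})^k$,
and $|p|=p_1+\dots+p_k$ for $p\in\NN^k$.

\subsection{\'Etale groupoids and their \texorpdfstring{$C^*$}{C*}-algebras}

Let $\Gg$ be a second-countable locally compact Hausdorff \'etale groupoid with unit space $X$. Put
$\Gg^x=r^{-1}(x)$, $\Gg_x=s^{-1}(x)$ and $\Gg^x_x=\Gg^x\cap\Gg_x$. The \emph{orbit} of $x$ is
$r(\Gg_x)$, and a \emph{bisection} is a set on which $r$ and $s$ are both injective. The full
$C^*$-algebra $C^*(\Gg)$ is the universal completion of the convolution algebra $C_c(\Gg)$. It
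contains $C_0(X)$, and $C_0(X)$ contains an approximate identity for it.

A family of probability measures $\mu^x$ on the fibres $\Gg^x$ is \emph{continuous} if
$x\mapsto\int f\,d\mu^x$ is continuous for all $f\in C_c(\Gg)$. The groupoid is
\emph{(topologically) amenable} if for every compact $C\subseteq\Gg$ and every $\eps>0$ there is a
continuous family with
\[
\|g\mu^{s(g)}-\mu^{r(g)}\|_1\le\eps\quad\text{for all }g\in C;
\]
see \cite[Definitions 2.2.2 and 2.2.8]{ADR}. We use the following standard facts.
\begin{itemize}
\item[(G1)] If $\Gg$ is amenable, then $C^*(\Gg)$ coincides with the reduced algebra $C^*_r(\Gg)$
and is nuclear \cite[Section~5.6]{BO}.
\item[(G2)] The map $f\mapsto f|_X$ on $C_c(\Gg)$ extends to a faithful conditional expectation
$\Phi:C^*_r(\Gg)\to C_0(X)$ \cite[Proposition~II.4.8]{R80}.
\end{itemize}

\subsection{Topological higher-rank graphs}

A \emph{$k$-graph} is a small category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ such that each
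$\lambda$ of degree $m+n$ factorises uniquely as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We write
$\Lambda^n=d^{-1}(n)$, and $\lambda(m,n)$ for the segment of $\lambda$ between positions $m$ and
$n$. A \emph{topological $k$-graph} carries a second-countable locally compact Hausdorff topology in
which $d$ and $r$ are continuous, $s$ is a local homeomorphism, and composition is continuous and
open. The segment maps are then continuous.

The set $\MCE(\mu,\nu)$ consists of the paths $\mu\alpha=\nu\beta$ of degree $d(\mu)\vee d(\nu)$. It
is nonempty as soon as $\mu$ and $\nu$ have a common extension. For $K,F\subseteq\Lambda$, let
$\MCE(K,F)$ be the union of the sets $\MCE(\mu,\nu)$ with $\mu\in K$ and $\nu\in F$, and let $KF$ be
the set of all defined products $\mu\nu$. We call $\Lambda$ \emph{compactly aligned} if $\MCE(K,F)$
is compact whenever $K$ and $F$ are. A compact set $E\subseteq\Lambda$ is \emph{exhaustive for}
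$v\in\Lambda^0$ if $r(E)$ is a neighbourhood of $v$ and $\MCE(\tau,E)\ne\emptyset$ for all
$\tau\in r(E)\Lambda$.

A \emph{path} $x$ of degree $d(x)\in(\NN\cup\{\infty\})^k$ is a family of elements
$x(p,q)\in\Lambda^{q-p}$, indexed by $p\le q\le d(x)$ in $\NN^k$, with $x(p,q)x(q,t)=x(p,t)$. We
abbreviate $x(p,p)$ to $x(p)$. For $m\le d(x)$, the shift $\sigma^m x$ is the path of degree
$d(x)-m$ with $(\sigma^m x)(p,q)=x(m+p,m+q)$. If $s(\lambda)=x(0)$, then $\lambda x$ denotes the
concatenation. We call $x$ a \emph{boundary path} if, whenever $m\le d(x)$ and $E$ is a compact set
exhaustive for $x(m)$, the path $\sigma^m x$ has an initial segment in $E$. Shifts and concatenations
of boundary paths are boundary paths \cite[Section~4]{Y}.

\subsection{The boundary-path groupoid}

For the rest of the paper $\Lambda$ is a nonempty compactly aligned topological $k$-graph, and
$X=\partial\Lambda$ is its set of boundary paths. The groupoid
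\[
\Gg_\Lambda=\{(x,m-n,y): x,y\in X,\ m\le d(x),\ n\le d(y),\ \sigma^m x=\sigma^n y\}
\]
has product $(x,p,y)(y,q,z)=(x,p+q,z)$, unit space $X$, and cocycle $c(x,p,y)=p$. For
$F\subseteq\Lambda$, let $Z(F)$ be the set of $x\in X$ with an initial segment in $F$. For
$U\subseteq\Lambda^m$ and $V\subseteq\Lambda^n$, put
\[
Z(U*_sV)=\{(\mu z,m-n,\nu z):\mu\in U,\ \nu\in V,\ z\in X,\ s(\mu)=s(\nu)=z(0)\}.
\]
Yeend's topology has the following properties \cite[Propositions 3.6, 3.15, 4.3, 4.4 and 4.7, and
Theorem~3.16]{Y}.
\begin{itemize}
\item[(Y1)] $\Gg_\Lambda$ is a second-countable locally compact Hausdorff \'etale groupoid, $c$ is
continuous, and $Z(U*_sV)$ is open when $U$ and $V$ are open.
\item[(Y2)] The sets $Z(U)\setminus Z(F)$, with $U$ open in some $\Lambda^m$ and $F\subseteq\Lambda$
compact, form a basis for $X$. If $K\subseteq\Lambda^m$ is compact, then so is $Z(K)$.
\item[(Y3)] The map $x\mapsto x(0)$ from $X$ to $\Lambda^0$ is surjective.
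\end{itemize}
By definition $C^*(\Lambda)=C^*(\Gg_\Lambda)$. By (Y2) and (Y3), the formula $(r^*f)(x)=f(x(0))$
defines an embedding $r^*:C_0(\Lambda^0)\to C_0(X)$.

Let $X_m=Z(\Lambda^m)=\{x\in X:m\le d(x)\}$, which is open, and write
\[
\arr xm=(x,m,\sigma^m x)\in\Gg_\Lambda\qquad\text{for }x\in X_m.
\]
These elements make up the open set $Z(\Lambda^m*_s\Lambda^0)$, which $r$ maps bijectively, and hence
homeomorphically, onto $X_m$. So $x\mapsto\arr xm$ and $\sigma^m$ are continuous on $X_m$. We have
\begin{equation}\label{eq:arrows}
\arr xm\arr{\sigma^m x}p=\arr x{m+p},
\end{equation}
and every element of $\Gg_\Lambda$ has the form $\arr xm\arr yn^{-1}$.

\section{Injectivity on the unit space}\label{sec:units}

The uniqueness theorems assume injectivity only on functions on the vertex space. In this section we
show that this forces injectivity on $C_0(X)$, which is \cite[Proposition~3.1]{RSWY}.

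\begin{prop}\label{prp:units}
Let $\pi:C^*(\Lambda)\to B$ be a homomorphism. If $\pi\circ r^*$ is injective on $C_c(\Lambda^0)$,
then $\pi$ is injective on $C_0(X)$.
\end{prop}

The proof uses the following lemma, a form of which is used for other purposes in
\cite[Section~5]{RSWY}, following the proof of \cite[Theorem~5.2]{Y}.

\begin{lemma}\label{lem:cylinder}
For every nonempty open $O\subseteq X$ there is a nonempty open $V\subseteq\Lambda^0$ such that the
orbit of each point of $Z(V)$ meets $O$.
\end{lemma}
\begin{proof}
It is enough to find a nonempty open $W\subseteq\Lambda^n$ with $Z(W)\subseteq O$. For then $V=s(W)$
is open, and each $y\in Z(V)$ lies in the orbit of some $\lambda y$ with $\lambda\in W$.

Choose $x\in Z(U)\setminus Z(F)\subseteq O$ with $U\subseteq\Lambda^m$ open and $F$ compact. Let
$K\subseteq U$ be a compact neighbourhood of $x(0,m)$ on which $s$ is injective. The set
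\[
E=\{\xi(m,d(\xi)):\xi\in\MCE(K,F)\}
\]
is compact, and $r(E)\subseteq s(K)$. Since $x(0,m)$ is the only element of $K$ with source $x(m)$,
and $x\notin Z(F)$, we have $\sigma^m x\notin Z(E)$. As $x$ is a boundary path, $E$ is not exhaustive
for $x(m)$. Hence some $\tau\in s(K)\Lambda$ has $\MCE(\tau,E)=\emptyset$. (Otherwise, taking $\tau$
to be a vertex would show that $r(E)=s(K)$, which is a neighbourhood of $x(m)$, and $E$ would be
exhaustive.)

Let $\lambda=\mu\tau$ with $\mu\in K$. If some $\mu\tau\eta$ extended an element of $F$, then it
would have an initial segment in $\MCE(\mu,F)$, and so $\tau\eta$ would have an initial segment in
$E$. This is impossible, so $\MCE(\lambda,F)=\emptyset$. Put $n=d(\lambda)$, and let $M$ be a compact
neighbourhood of $\lambda$ in the open set $U\Lambda^{n-m}$. The set
$M'=\{\xi(0,n):\xi\in\MCE(M,F)\}$ is compact and does not contain $\lambda$. So
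$W=\operatorname{int}(M)\setminus M'$ is open and nonempty. Finally, $Z(M)\subseteq Z(U)$ and
$Z(M)\cap Z(F)\subseteq Z(M')$, so $Z(W)\subseteq Z(U)\setminus Z(F)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:units}]
Write $\ker\pi\cap C_0(X)=C_0(O)$ with $O$ open. Then $O$ is a union of orbits. Indeed, if
$s(g)\in O$, choose $a\in C_c(O)$ and $b\in C_c(\Gg_\Lambda)$, supported in an open bisection, with
$a(s(g))=b(g)=1$. Then $bab^*$ lies in $\ker\pi\cap C_0(X)$ and takes the value $1$ at $r(g)$.

If $O\neq\emptyset$, then Lemma~\ref{lem:cylinder} gives a nonempty open $V\subseteq\Lambda^0$ with
$Z(V)\subseteq O$. So $\pi\circ r^*$ vanishes on $C_c(V)$, contrary to hypothesis.
\end{proof}

\section{Amenability and gauge-invariant uniqueness}\label{sec:amenable}

This section contains the two main results, which are Theorem~4.1 and Corollary~4.3 of \cite{RSWY}.

\begin{theorem}[Gauge-invariant uniqueness]\label{thm:giut}
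Let $\Lambda$ be a compactly aligned topological $k$-graph, and let $\pi:C^*(\Lambda)\to B$ be a
homomorphism with $\pi\circ r^*$ injective on $C_c(\Lambda^0)$. Assume that $\TT^k$ has a strongly
continuous action $\beta$ on $B$ satisfying
\begin{equation}\label{eq:gauge}
\beta_z(\pi(f))=z^n\pi(f)
\end{equation}
whenever $n\in\NN^k$ and $f\in C_c(\Gg_\Lambda)$ is supported in $c^{-1}(n)$. Then $\pi$ is
injective.
\end{theorem}

We first prove amenability. This proof does not use Section~\ref{sec:units}.

\begin{theorem}\label{thm:amenable}
For every compactly aligned topological $k$-graph $\Lambda$, the groupoid $\Gg_\Lambda$ is
topologically amenable. Consequently $C^*(\Lambda)=C^*_r(\Gg_\Lambda)$, and this algebra is nuclear.
\end{theorem}
\begin{proof}
Fix a compact $C\subseteq\Gg_\Lambda$ and $\eps>0$. Cover $C$ by finitely many sets $Z(U*_sV)$ with
$U\subseteq\Lambda^m$ and $V\subseteq\Lambda^n$ open and relatively compact. Let
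$L\subseteq X\times\NN^k$ be the union of the corresponding sets $Z(\overline U)\times\{m\}$ and
$Z(\overline V)\times\{n\}$. Then $L$ is compact, and each $g\in C$ equals $\arr xm\arr yn^{-1}$ for
some $(x,m),(y,n)\in L$.

We consider maps $\nu:x\mapsto\nu_x$ from $X$ to the probability vectors in $\ell^1(\NN^k)$ such that
$\nu_x(p)=0$ unless $p\le d(x)$. Let $T_m$ be the translation $\delta_p\mapsto\delta_{m+p}$ of
$\ell^1(\NN^k)$, and define
\[
D_\nu(x,m)=\|\nu_x-T_m\nu_{\sigma^m x}\|_1\qquad\text{for }(x,m)\in L.
\]
This is convex in $\nu$, and it is continuous on $L$ when $\nu$ is continuous.

\smallskip\noindent\emph{Step 1: truncate a box.}
Choose $Q=\{0,\dots,N\}^k$ so large that $|Q\mathbin\triangle(m+Q)|\le\eps|Q|$ for the finitely many
$m$ that occur in $L$. Put
\[
\omega_x=\frac1{|Q|}\sum_{n\in Q}\delta_{n\wedge d(x)}.
\]
Since $m+(n\wedge d(\sigma^m x))=(m+n)\wedge d(x)$, the vector $T_m\omega_{\sigma^m x}$ is given by
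the same formula with $m+Q$ in place of $Q$. Hence $D_\omega\le\eps$ on $L$.

\smallskip\noindent\emph{Step 2: approximate by continuous maps.}
Each $X_p$ is open in the metrisable space $X$, so there is a continuous $h_p:X\to[0,1]$ with
$\{h_p>0\}=X_p$. For $j\ge1$ put
\[
\omega^j_x=\frac1{|Q|}\sum_{n\in Q}
\frac{\sum_{p\le n}j^{|p|}h_p(x)\,\delta_p}{\sum_{p\le n}j^{|p|}h_p(x)}.
\]
The denominators are positive because $X_0=X$, so $\omega^j$ is continuous. The nonzero terms in the
inner sums are those with $p\le n\wedge d(x)$, and among these $p=n\wedge d(x)$ alone carries the
highest power of $j$. So $\omega^j_x\to\omega_x$ for every $x$ as $j\to\infty$.

\smallskip\noindent\emph{Step 3: take a convex combination.}
The functions $u_j=\max\{D_{\omega^j}-\eps,0\}\in C(L)$ are bounded by $2$, and they tend to $0$
pointwise by Steps 1 and~2. By dominated convergence they tend to $0$ weakly in $C(L)$. So by Mazur's
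lemma some finite convex combination $\sum_j t_ju_j$ has supremum norm at most $\eps$. The continuous
map $\nu=\sum_j t_j\omega^j$ therefore satisfies
\[
D_\nu\le\sum_j t_jD_{\omega^j}\le\eps+\sum_j t_ju_j\le2\eps\qquad\text{on }L.
\]

\smallskip\noindent\emph{Step 4: transfer to the groupoid.}
Let $\mu^x=\sum_{p\le d(x)}\nu_x(p)\,\delta_{\arr xp}$, a probability measure on $\Gg_\Lambda^x$. For
$f\in C_c(\Gg_\Lambda)$, the integral $\int f\,d\mu^x$ is the sum over $p\in Q$ of the functions
$\nu_x(p)f(\arr xp)$, read as $0$ off $X_p$. Each of these is continuous on $X$, because
$f(\arr xp)$ is bounded and continuous on the open set $X_p$, while $\nu_x(p)$ is continuous and
vanishes off $X_p$. So $(\mu^x)$ is a continuous family.

By~\eqref{eq:arrows}, $\|\mu^x-\arr xm\mu^{\sigma^m x}\|_1=D_\nu(x,m)$. Write $g\in C$ as
$\arr xm\arr yn^{-1}$ with $(x,m),(y,n)\in L$, and put $w=\sigma^m x=\sigma^n y$. Then
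\[
\|g\mu^y-\mu^x\|_1\le\|\mu^y-\arr yn\mu^w\|_1+\|\arr xm\mu^w-\mu^x\|_1\le4\eps.
\]
Thus $\Gg_\Lambda$ is amenable. The remaining assertions follow from (G1).
\end{proof}

\begin{rmk}
Steps 2 and 3 are needed because $X_p$ need not be closed. For example, in the graph with one vertex
and infinitely many loops, the vertex is a limit of infinite paths. The boundary condition on paths
was not used, so the same proof applies to Yeend's path groupoid $G_\Lambda$.
\end{rmk}

Both uniqueness theorems follow from the next lemma. It is the usual compression argument; compare
\cite[Section~II.4]{R80} and \cite{AS}.

\begin{lemma}\label{lem:compress}
Let $\pi:C^*(\Lambda)\to B$ be a homomorphism with $\pi\circ r^*$ injective on $C_c(\Lambda^0)$.
\begin{enumerate}
\item If $f\in C_c(\Gg_\Lambda)$ and $x\in X$ satisfy $\supp f\cap(\Gg_\Lambda)^x_x\subseteq\{x\}$,
then $|f(x)|\le\|\pi(f)\|$.
\item If $|f(x)|\le\|\pi(f)\|$ for all $f\in C_c(\Gg_\Lambda)$ and $x\in X$, then $\pi$ is injective.
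\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $\{(r(g),s(g)):g\in\supp f\setminus X\}$ is compact and omits $(x,x)$. So it is disjoint
from $O\times O$ for some open neighbourhood $O$ of $x$. Choose $h\in C_c(O)$ with $0\le h\le1$ and
$h(x)=1$. Since $(hfh)(g)=h(r(g))f(g)h(s(g))$, we have $hfh\in C_c(X)$. By
Proposition~\ref{prp:units}, $\pi$ is isometric on $C_0(X)$, so
\[
|f(x)|\le\|hfh\|=\|\pi(hfh)\|\le\|\pi(f)\|.
\]

(2) By Theorem~\ref{thm:amenable} and (G2), $\Phi$ is a faithful expectation on $C^*(\Lambda)$. The
hypothesis extends by continuity to $\|\Phi(a)\|\le\|\pi(a)\|$ for all $a\in C^*(\Lambda)$. If
$\pi(a)=0$, then $\Phi(a^*a)=0$, and so $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giut}]
We first extend~\eqref{eq:gauge} to degrees in $\ZZ^k$. By a partition of unity it suffices to treat
$f$ supported in $Z(U*_sV)$, where $U\subseteq\Lambda^m$ and $V\subseteq\Lambda^n$ are open and $s$
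is injective on $V$. Then $S=Z(V*_s\Lambda^0)$ is an open bisection in $c^{-1}(n)$ whose range
contains $s(\supp f)$. Choose $b\in C_c(S)$ with $bb^*=1$ on $s(\supp f)$. Then $f=(fb)b^*$, and $fb$
is supported in $c^{-1}(m)$. Applying~\eqref{eq:gauge} to $fb$ and to $b$ gives
$\beta_z(\pi(f))=z^{m-n}\pi(f)$.

Now let $f\in C_c(\Gg_\Lambda)$ be arbitrary. It is the finite sum of its restrictions $f_n$ to the
clopen sets $c^{-1}(n)$, so $\pi(f_0)=\int_{\TT^k}\beta_z(\pi(f))\,dz$. For $x\in X$, the only
element of $(\Gg_\Lambda)^x_x$ in $c^{-1}(0)$ is $x=(x,0,x)$. Hence Lemma~\ref{lem:compress}(1) gives
\[
|f(x)|=|f_0(x)|\le\|\pi(f_0)\|\le\|\pi(f)\|,
\]
and Lemma~\ref{lem:compress}(2) shows that $\pi$ is injective.
\end{proof}

\section{Cuntz--Krieger uniqueness and simplicity}

We finish with Theorems 5.1 and~5.3 of \cite{RSWY}. A boundary path $x$ is \emph{aperiodic} if the
paths $\sigma^m x$, for $m\le d(x)$, are distinct. This says exactly that
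$(\Gg_\Lambda)^x_x=\{x\}$, so it depends only on the orbit of $x$.

For the necessity of the conditions below we follow \cite[Section~5]{BCFS} in using the
representation $\rho$ of $C^*(\Lambda)$ on $\ell^2(X)$ given by
\[
\rho(f)\delta_y=\sum_{g\in(\Gg_\Lambda)_y}f(g)\,\delta_{r(g)}\qquad\text{for }f\in C_c(\Gg_\Lambda).
\]
This formula is a $*$-homomorphism on $C_c(\Gg_\Lambda)$, and it is contractive for the supremum norm
on functions supported in a bisection, so it does extend to $C^*(\Lambda)$. The algebra $C_0(X)$ acts
by multiplication, so $\rho\circ r^*$ is injective.

\begin{theorem}[Cuntz--Krieger uniqueness]\label{thm:ckut}
For a compactly aligned topological $k$-graph $\Lambda$, the following conditions are equivalent.
\begin{enumerate}
\item $Z(V)$ contains an aperiodic path for each nonempty open $V\subseteq\Lambda^0$.
\item A homomorphism $\pi:C^*(\Lambda)\to B$ is injective whenever $\pi\circ r^*$ is injective on
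$C_c(\Lambda^0)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and let $\pi\circ r^*$ be injective on $C_c(\Lambda^0)$. By Lemma~\ref{lem:cylinder}, the
aperiodic paths are dense in $X$. For $f\in C_c(\Gg_\Lambda)$, Lemma~\ref{lem:compress}(1) gives
$|f(x)|\le\|\pi(f)\|$ at each aperiodic $x$, and hence at every $x\in X$. So $\pi$ is injective by
Lemma~\ref{lem:compress}(2).

If (1) fails, then some nonempty open set $Z(V)$ is covered by the countably many sets
$\{x\in X_{m\vee n}:\sigma^m x=\sigma^n x\}$ with $m\ne n$. Each is closed in the open set
$X_{m\vee n}$, so by Baire's theorem one of them contains a nonempty open set $O$. The map
$x\mapsto(x,m-n,x)=\arr xm\arr xn^{-1}$ is a continuous section of $r$ over $O$, so its image is an
open bisection. Take a nonzero $h\in C_c(O)$, and define $f\in C_c(\Gg_\Lambda)$ to be $h\circ r$ on
this bisection and $0$ elsewhere. Then $f\neq h$ but $\rho(f)=\rho(h)$, so (2) fails.
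\end{proof}

\begin{theorem}\label{thm:simple}
The $C^*$-algebra of a compactly aligned topological $k$-graph $\Lambda$ is simple if and only if
\begin{enumerate}
\item condition \textup{(1)} of Theorem~\ref{thm:ckut} holds, and
\item for each $x\in X$ and each nonempty open $U\subseteq\Lambda^0$, the set $U\Lambda x(n)$ is
nonempty for some $n\le d(x)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The orbit of $x$ consists of the paths $\lambda\sigma^n x$. So (2) says that every orbit meets $Z(U)$
for every nonempty open $U\subseteq\Lambda^0$.

If $C^*(\Lambda)$ is simple, then (1) follows from Theorem~\ref{thm:ckut}. For each orbit $Y$, the
subrepresentation of $\rho$ on $\ell^2(Y)$ is nonzero, and hence faithful. So $r^*f$ cannot vanish on
$Y$ for any nonzero $f\in C_c(U)$, which gives (2).

Conversely, assume (1) and (2), and let $\pi$ be a homomorphism that is not injective. By
Theorem~\ref{thm:ckut}, $\pi(r^*f)=0$ for some nonzero $f\in C_c(\Lambda^0)$. As in the proof of
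Proposition~\ref{prp:units}, $\ker\pi\cap C_0(X)=C_0(O)$ where $O$ is an open union of orbits. Since
$O$ contains $Z(\{f\ne0\})$, condition (2) forces $O=X$. So $\ker\pi$ contains an approximate
identity, and $\pi=0$.
\end{proof}

\end{document}
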